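# Exactness and the weak expectation property for crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bearden and Crann proved that, for an exact group acting on a nuclear C\*-algebra, amenability of the action, the $A(G)$-WEP of the reduced crossed product and the $L^1(G)$-WEP of the algebra are equivalent. We remove nuclearity. We then show that, for second countable groups, each of the two converse implications in their theorem characterizes exactness. Finally, we construct a non-exact group whose uniform Roe algebra has the WEP. This answers two questions of Buss, Echterhoff and Willett about reduced crossed products.

## 1. Results

Let a locally compact group $G$ act on a C\*-algebra $A$. The dual coaction makes $A\rtimes_rG$ an operator module over the Fourier algebra $A(G)$. An operator $A(G)$-module $X$ has the *$A(G)$-WEP* if $X\to X^{**}$ extends to a completely contractive module map on every operator module containing $X$. The algebra $A$ has the *$G$-WEP* if $A\to A^{**}$ extends to an equivariant contractive completely positive (ccp) map on every $G$-C\*-algebra containing $A$. This is equivalent to the $L^1(G)$-WEP [BC, 4.3 and 4.5].

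Consider the following conditions.

1. The action is amenable and $A$ has the weak expectation property (WEP).
2. $A\rtimes_rG$ has the $A(G)$-WEP.
3. $A$ has the $G$-WEP.

**Previous results.** For nuclear $A$, Bearden and Crann proved (1)⇒(2)⇒(3), with equivalence when $G$ is exact [BC, Theorem 5.4]. Buss, Echterhoff and Willett proved (1)⇔(3) for exact $G$ [BEW2, Proposition 7.10].

For a non-exact discrete group $\Gamma$, the algebra $\ell^\infty(\Gamma)$ satisfies (3) but not (1). This does not decide which of the two converses fails. The paper [BEW1] asks whether the $\Gamma$-WEP of $A$ implies the WEP of $A\rtimes_r\Gamma$, and whether $\ell^\infty(\Gamma)\rtimes_r\Gamma$ can have the WEP when $\Gamma$ is not exact.

Several related properties of this uniform Roe algebra do force exactness. They include local reflexivity [Sa] and, by recent work of Deng–Tian [DT] and Fu–Li–Zhang [FLZ], equality with the maximal completion.

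**New results.**

**Theorem A.** For every locally compact group $G$ and every $G$-C\*-algebra $A$, (1)⇒(2)⇒(3). If $G$ is exact, the three conditions are equivalent.

**Theorem B.** Let $G$ be any second countable locally compact group that is not exact.

- (i) There is a non-amenable action of $G$ on a type I C\*-algebra $A$ such that $A\rtimes_rG$ has the $A(G)$-WEP.
- (ii) There is a type I $G$-C\*-algebra $A$ with the $G$-WEP such that $A\rtimes_rG$ fails the WEP, and hence the $A(G)$-WEP.

Thus, for second countable $G$,
$$G\text{ is exact}\iff (2)\Rightarrow(1)\text{ for all nuclear }A\iff(3)\Rightarrow(2)\text{ for all nuclear }A .$$

**Theorem C.** There is a finitely generated non-exact group $\Gamma$ such that $\ell^\infty(\Gamma)\rtimes_r\Gamma$ has the WEP, and even the $A(\Gamma)$-WEP.

Theorem A is a short extension of the arguments of [BC]. The main work is in Theorems B and C. The algebras in Theorem B are neither unital nor separable, whereas Theorem C concerns an action on a compact space. Only Theorem B(ii) uses the negative solution of the Connes embedding problem.

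## 2. Tools

A *weak expectation* for an inclusion $B\subset M$ of C\*-algebras is a contraction $M\to B^{**}$ that is the identity on $B$. It is automatically a ccp $B$-bimodule map [BC, Lemma 2.3]. If $M$ is injective, a weak expectation exists exactly when $B$ has the WEP.

The WEP passes to matrix algebras and to corners. It also passes to any algebra whose identity map is a point-norm limit of ccp factorizations through algebras with the WEP.

Let $\lambda,\rho$ be the left and right regular representations of $G$. Let $W\in L^\infty(G)\bar\otimes VN(G)$ be the function $x\mapsto\lambda_x$. Then $A(G)$ acts on $B(L^2G)$ by
$$T\cdot u=(\mathrm{id}\otimes u)(W(T\otimes1)W^*).$$
If $M$ is an injective von Neumann algebra, then $B(L^2G)\bar\otimes M$, with this action on the first leg, is $A(G)$-injective [BC, proof of Theorem 5.2]. So a C\*-subalgebra that is a submodule has the $A(G)$-WEP exactly when it admits a weak expectation that is a module map [BC, Theorem 3.4].

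A ccp map $\Phi:M\to N$ of von Neumann algebras, normal or not, has a ccp amplification $\mathrm{id}\otimes\Phi:B(H)\bar\otimes M\to B(H)\bar\otimes N$. It is determined by $(\omega\otimes\mathrm{id})(\mathrm{id}\otimes\Phi)=\Phi\circ(\omega\otimes\mathrm{id})$ for $\omega\in B(H)_*$.

**Lemma 2.1.** Let $X$ be a graph with degrees at most $\Delta$, and let $T$ be a block matrix over $X$ of propagation at most $R$. Suppose $\eta_i:X\to[0,1]$ satisfy $\sum_i\eta_i^2=1$ and $\|\eta(x)-\eta(y)\|_2\le\varepsilon$ for adjacent $x,y$. Then
$$\Big\|T-\sum_i\eta_iT\eta_i\Big\|\le(\Delta+1)^RR^2\varepsilon^2\sup_{x,y}\|T_{xy}\|.$$

*Proof.* The $(x,y)$ entry of the difference is $\frac12\|\eta(x)-\eta(y)\|_2^2\,T_{xy}$. Apply the Schur test. ∎

Throughout, $F$ is the free group on two generators. We view it as a 4-regular tree with metric $|gh^{-1}|$.

**Lemma 2.2.** There are integers $m_j\ge j$ and real functions $\phi_j$ on $\mathbb N_0$, supported in $[0,m_j]$ and tending pointwise to $1$, with the following property. Let $k$ be a kernel on a subset of $F$ whose restriction to every set of diameter at most $m_j$ is a contraction. Then the kernel $\phi_j(|gh^{-1}|)k(g,h)$ has operator norm at most $1+1/j$.

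*Proof.* There are finitely supported $\phi_j\to1$ for which $\phi_j(|gh^{-1}|)$ is a contractive Schur multiplier [BO, §12.3]. Extend $k$ by zero and call the product kernel $T$.

Fix an end of the tree. Put $\eta_i(g)=m^{-1/2}$ if $i$ is among the first $m$ vertices of the ray from $g$ to that end, and $\eta_i(g)=0$ otherwise. Lemma 2.1 applies with $\varepsilon^2=2/m$, and each $\eta_i$ has support of diameter at most $2m$. With $m_j=2m$ we get $\|\sum_i\eta_iT\eta_i\|\le1$. If $m$ is large in terms of $j$ and the support of $\phi_j$, the entries of $T$ are bounded by $1$ and the error is at most $1/j$. ∎

Suppose $F$ acts on a set $Z$. The regular representations of $a=\sum a_gu_g\in\ell^\infty(Z)\rtimes_rF$ are the kernels
$$a^z(g,h)=a_{gh^{-1}}(gz)\quad\text{on }F,\qquad\text{and}\qquad\|a\|=\sup_{z\in Z}\|a^z\|.\tag{2.1}$$

## 3. Proof of Theorem A

Let $\alpha$ be the action and let $M=A''_\alpha\subset B(H)$ be the enveloping $G$-von Neumann algebra.

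**(1)⇒(2).** The WEP gives a ccp map $\psi:B(H)\to M$ fixing $A$. Its amplification is an $A(G)$-module map
$$B(L^2G)\bar\otimes B(H)\to B(L^2G)\bar\otimes M.$$
It fixes $A\rtimes_rG$, because first-leg slices of elements of $A\rtimes_rG$ lie in $A$. Amenability supplies completely contractive module maps
$$B(L^2G)\bar\otimes M\to M\bar\rtimes G\to(A\rtimes_rG)^{**}$$
fixing $A\rtimes_rG$. These are constructed, without using nuclearity, in [BC, Corollary 5.3 and the first part of the proof of Theorem 5.4]. The composition is the required weak expectation.

**(2)⇒(3).** We follow [BC]. Condition (2) gives a ccp module map $B(L^2G)\bar\otimes B(H)\to M\bar\rtimes G$ that fixes the multipliers of $A\rtimes_rG$, in particular $\alpha(A)$ and every $\lambda_s\otimes1$. Since $A(G)$ acts on $L^\infty(G)\bar\otimes B(H)$ through $u\mapsto u(e)$, this subalgebra is mapped into $\alpha(M)$, the fixed-point algebra of the dual coaction. We obtain an equivariant ccp map $L^\infty(G)\bar\otimes B(H)\to M$ sending $\alpha(a)$ to $a$.

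Let $A_1\supset A$ be a $G$-C\*-algebra. Extend $A\to B(H)$ to a ccp map $\psi$ on $A_1$, and precompose the preceding map with
$$a\mapsto\big(x\mapsto\psi(x^{-1}\cdot a)\big).\tag{3.1}$$
This gives an equivariant ccp map $A_1\to M$ fixing $A$. Now (3) follows from [BC, Proposition 4.5].

**(3)⇒(1) for exact $G$.** The algebra $A$ has the WEP by [BC, Theorem 3.7], and the action is amenable by [BEW2, Proposition 7.10]. ∎

## 4. Proof of Theorem B

Fix a non-exact second countable group $G$ and a proper left-invariant compatible metric $d$ on it.

### 4.1 Mapping finite $F$-sets into $G$

**Lemma 4.1.** There are nonempty finite $F$-sets $Z_n$, a map $f:Z=\bigsqcup_nZ_n\to G$, a constant $R_0$, and numbers $r(\ell)\ge0$ tending to infinity, such that:

- (a) $d(f(gz),f(z))\le R_0|g|$ for all $g$ and $z$;
- (b) $d(f(gz),f(z))>r(|g|)$ whenever $z\in Z_n$ and $1\le|g|\le n$.

The sampling and deletion argument below is used in [DT] to obtain graphs of large girth; see also [FLZ]. We need the stronger conclusion (b).

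*Proof.* A maximal 1-separated set $\Lambda\subset G$ has bounded geometry. It fails property A, since otherwise $G$ would be amenable at infinity [DL] and hence exact [AD].

By Elek's theorem [El], in the form recorded in [DT, §3.2], there are $R,\varepsilon>0$ with the following property. For every $m$ there is a nonempty finite graph $L$, with vertices in $\Lambda$ and edges of length at most $R$, in which every set $U$ of at most $m$ vertices has at least $\varepsilon|U|$ boundary edges.

Let $\Delta$ be a common degree bound for these graphs, and let $P=1-(2\Delta)^{-1}\mathrm{Lap}_L$, where $\mathrm{Lap}_L$ is the graph Laplacian. This matrix is symmetric, stochastic and positive semidefinite. By Cheeger's inequality, its compression to any set of at most $m$ vertices has norm at most some $\theta=\theta(\varepsilon,\Delta)<1$.

Fix $k$ with $10\theta^k\le1/8$. Given $n$, take $m=(\Delta+1)^{kn}$ and $Q=P^k$. Then
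$$Q^\ell(x,y)\le\theta^{k\ell}\qquad(1\le\ell\le n).$$
Let $r(\ell)$ be the largest integer $r\le\ell$ such that every closed $r$-ball in $\Lambda$ has at most $2^\ell$ points.

Form a random graph on the vertices of $L$ by joining distinct $x,y$ independently with probability $10Q(x,y)$. Its expected number of edges exceeds $4.9|L|$. Call a simple path of length $\ell\in[1,n]$ *bad* if its endpoints are at $d$-distance at most $r(\ell)$. Call every cycle of length at most $n$ bad as well. The expected number of bad objects is at most
$$|L|\sum_{\ell\ge1}2^\ell(10\theta^k)^\ell\le|L|/3.$$
So, for some outcome, deleting an edge from each bad object leaves more than $4|L|$ edges. Repeatedly removing vertices of degree at most three leaves a nonempty graph $Y$ of minimum degree at least four. In $Y$, every non-backtracking path of length $\ell\in[1,n]$ has endpoints at $d$-distance greater than $r(\ell)$.

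Enumerate the edges at $y\in Y$ as $e_{y,i}$, with $i\in\mathbb Z/\deg y$. Let $Z_n$ be the set of pairs $(y,i)$, and give $(y,i)$ four half-edges lying over $e_{y,i},\dots,e_{y,i+3}$. Over each edge of $Y$ there are four half-edges at either end. Match them.

The resulting 4-regular graph maps to $Y$, injectively on the edges at each vertex. By Petersen's 2-factor theorem it is a Schreier graph of $F$. Put $f(y,i)=y$ and $R_0=kR$. ∎

### 4.2 The construction

Let $\pi_n:F\to U(k_n)$ be finite-dimensional representations, to be chosen later. Let $\sigma$ denote the permutation representation on $\ell^2Z_n$. Put
$$\mathcal M_n=B(\ell^2Z_n)\otimes M_{k_n},\qquad\mathcal M=\prod_n\mathcal M_n,\qquad J=\bigoplus_n\mathcal M_n,$$
$$D=\ell^\infty(Z)\subset\mathcal M,\qquad v_g=(\sigma_g\otimes\pi_n(g))_n,\qquad B=J+\overline{\mathrm{span}}\{Dv_g:g\in F\}.$$
Define $E:\mathcal M\to D$ by $E(T)(z)=\mathrm{tr}(T_{zz})$, where $\mathrm{tr}$ is the normalized trace.

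Let $I$ be the $G$-C\*-algebra of bounded functions $G\to\mathcal M$ on which left translation is norm continuous. Put
$$V=\sum_z\rho(f(z))\otimes e_{zz},\qquad C=V(C_0(G)\otimes D)V^*,\qquad J_A=C_0(G,J).$$
Then $J_A$ is an ideal of $I$. The algebra $C\subset I$ consists of the functions $x\mapsto\mathrm{diag}_z\,h_z(xf(z))$ with $\{h_z\}$ relatively compact in $C_0(G)$.

Regard $v_g$ as a constant function. Then
$$V^*v_gV=c_gv_g,\qquad c_g=\sum_z\rho\big(f(z)^{-1}f(g^{-1}z)\big)\otimes e_{zz}.$$
For fixed $g$, the group elements appearing in $c_g$ lie in a compact set, by (a). So $c_g$ normalizes $C_0(G)\otimes D$ and is a unitary multiplier of $\mathbb K\otimes D$, where $\mathbb K=K(L^2G)$. In particular $v_g$ normalizes $C$, and
$$A=J_A+\overline{\mathrm{span}}\{Cv_g:g\in F\}$$
is a $G$-invariant C\*-subalgebra of $I$.

**Lemma 4.2.** The algebra $A$ is type I. Moreover $A\rtimes_rG=V(\mathbb K\otimes B)V^*$, as an $A(G)$-submodule of $B(L^2G)\bar\otimes\mathcal M$.

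*Proof.* The ideal $J_A$ is type I. The quotient $A/J_A$ is a quotient of the full crossed product $(C/(C\cap J_A))\rtimes F$. If $c,c'\in C$ come from compactly supported elements of $C_0(G,D)$, then (b) gives $c\,v_gc'v_g^*\in J_A$ for all but finitely many $g$. So $F$ acts properly on the spectrum of $C/(C\cap J_A)$. Crossed products by proper actions of discrete groups are type I, and therefore $A$ is type I.

The unitary $W$, with its second leg on an additional copy of $L^2G$, commutes with $A$ and conjugates $\lambda_s\otimes1$ to $\lambda_s\otimes\lambda_s$. By Fell absorption, the given representation of $A$ and $\lambda\otimes1$ integrate to a faithful representation of $A\rtimes_rG$ that respects the module structures. Its image is the closed span of $(C_r^*(G)\otimes1)A$.

Now $V$ commutes with $\lambda\otimes1$, and $C_r^*(G)C_0(G)$ spans a dense subspace of $\mathbb K$. Hence $Cv_g$ contributes $V(\mathbb K\otimes Dv_g)V^*$ to the image, and $J_A$ contributes $V(\mathbb K\otimes J)V^*$. ∎

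**Lemma 4.3.** For every choice of $(\pi_n)$, the action on $A$ is not amenable.

*Proof.* An ultralimit $\tau$ of the normalized traces of the $\mathcal M_n$ satisfies $\tau(v_g)=0$ for $g\ne e$, by (b). So the finite von Neumann algebra $\pi_\tau(B)''$ contains the free group factor, and $B$ is not nuclear. By Lemma 4.2, neither is $A\rtimes_rG$. But an amenable action on a nuclear algebra has a nuclear crossed product [BEW2]. ∎

**Lemma 4.4.** For every choice of $(\pi_n)$, the algebra $A$ has the $G$-WEP.

*Proof.* Since $\mathcal M$ is injective, evaluation at $e$ extends from $A$ to a ccp map $\psi$ on any $G$-C\*-algebra containing $A$. Formula (3.1) then extends $A\subset I$ equivariantly. So it suffices to find an equivariant weak expectation $I\to A^{**}$.

Let $I_c$ consist of those $T\in I$ for which there is a compact $K\subset G$ such that $T(x)_{zz'}=0$ unless $xf(z),xf(z')\in K$. Its closure $\tilde A$ is the hereditary subalgebra of $I$ generated by $C$. It is invariant and contains $A$.

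Let $T\in I_c$ and apply $E$ pointwise. By the Arzelà–Ascoli theorem, $E(Tv_g^*)\in C$. Choose $L$ with $r(\ell)\ge\operatorname{diam}K$ for all $\ell>L$. By (b), $E(Tv_g^*)\in J_A$ whenever $|g|>L$. Therefore
$$\Psi(T)=\sum_{g\in F}\big(E(Tv_g^*)v_g+J_A\big)\in A/J_A$$
is a finite sum. The map $\Psi$ is linear and equivariant, and it agrees with the quotient map on a dense subspace of $A$.

To see that $\Psi$ is contractive, fix $n\ge2L$ and $x\in G$. On $\{z\in Z_n:xf(z)\in K\}$ consider the relation "$z=gz'$ for some $|g|\le L$". By (b), the element $g$ is unique. Also by (b), an element of length at most $2L$ joining two points of this set has length at most $L$. So this is an equivalence relation, and the corresponding operators $e_{zz'}\otimes\pi_n(g)$ are matrix units.

The $n$-th block of $\sum_{|g|\le L}E(T(x)v_g^*)v_g$ is the trace-preserving conditional expectation of $T(x)_n$ onto the span of these matrix units. Its norm is thus at most $\|T\|$. The blocks with $n<2L$ contribute an element of $J_A$. Hence $\Psi$ is contractive and extends to $\tilde A$.

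Combine $\Psi$ with the canonical homomorphism $\tilde A\to J_A^{**}$. This gives an equivariant weak expectation
$$\tilde A\to J_A^{**}\oplus(A/J_A)^{**}=A^{**}.$$
Extend it normally to $\tilde A^{**}=pI^{**}p$, where $p$ is an invariant projection, and precompose with $T\mapsto pTp$. ∎

### 4.3 Proof of Theorem B(i)

There are finite-dimensional unitary representations of $F$ converging strongly to the regular representation, also with matrix coefficients [HT, CM]. By compactness of the unit sphere of a finite-dimensional space, we can choose $\pi_n$ so that
$$\Big\|\sum_{|g|\le n}b_g\otimes\pi_n(g)\Big\|\le(1+1/n)\Big\|\sum_{|g|\le n}b_g\otimes\lambda_F(g)\Big\|\quad\text{for all }b_g\in B(\ell^2Z_n).\tag{4.1}$$

Define $\Phi_j:\mathcal M\to B$ to be the identity on the blocks $n<2m_j$. On the other blocks put
$$\Phi_j(T)=\sum_g\phi_j(|g|)E(Tv_g^*)v_g.$$
On such a block, the kernel (2.1) associated with this sum is
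$$\phi_j(|gh^{-1}|)\,\mathrm{tr}\big(\pi_n(g)^*\,T_{gz,hz}\,\pi_n(h)\big).$$
The map $g\mapsto gz$ is injective on sets of diameter at most $m_j$. On such a set, the second factor is a normalized partial trace of a unitary conjugate of a compression of $T$. Lemma 2.2 and (4.1) now give $\|\Phi_j\|\le(1+1/j)^2$.

If $b\in Dv_w$ and $j\ge|w|$, then $\Phi_j$ multiplies the blocks $n\ge2m_j$ of $b$ by $\phi_j(|w|)$. It follows that $\Phi_j(b)\to b$ for every $b\in B$. So a point-weak\* cluster point $\Phi:\mathcal M\to B^{**}$ is a weak expectation. Its amplification
$$\mathrm{id}\otimes\Phi:B(L^2G)\bar\otimes\mathcal M\to B(L^2G)\bar\otimes B^{**}=(\mathbb K\otimes B)^{**}$$
is a weak expectation for $\mathbb K\otimes B$.

It remains to show that $\mathrm{id}\otimes\Phi$ is a module map for the transported action $T\bullet u=V^*((VTV^*)\cdot u)V$. Put
$$U=\sum_z\lambda(f(z))^{-1}\otimes e_{zz},\qquad\delta(T)=U(1\otimes T)U^*\quad(T\in\mathcal M).$$
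For $w\in B(L^2G)_*$, the map $S_w=(w\otimes\mathrm{id})\delta$ multiplies each entry $T_{zz'}$ by a scalar. It preserves $B$ and commutes with every $\Phi_j$. Hence $\Phi S_w=S_w^{**}\Phi$.

Since $V_{13}^*W_{12}V_{13}=W_{12}U_{23}$, we have, for $\omega\in B(L^2G)_*$,
$$(\omega\otimes\mathrm{id})(T\bullet u)=(\Omega\otimes\mathrm{id})(\mathrm{id}\otimes\delta)(T),\qquad\Omega=(\omega\otimes u)\circ\mathrm{Ad}\,W.$$
The normal functional $\Omega$ is a norm limit of finite sums $\sum_i\omega_i\otimes w_i$. So the map $T\mapsto(\omega\otimes\mathrm{id})(T\bullet u)$ is an operator-norm limit of maps
$$T\mapsto\sum_iS_{w_i}\big((\omega_i\otimes\mathrm{id})T\big).$$
Restricting to $\mathbb K\otimes B$ and taking second adjoints gives the same approximation on the bidual, with $S_{w_i}^{**}$ in place of $S_{w_i}$. The identity $\Phi S_w=S_w^{**}\Phi$ now shows that $(\mathrm{id}\otimes\Phi)(T\bullet u)$ and $((\mathrm{id}\otimes\Phi)T)\bullet u$ have the same slices.

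Thus $A\rtimes_rG$ has the $A(G)$-WEP. Lemmas 4.2 and 4.3 complete the proof. ∎

### 4.4 Proof of Theorem B(ii)

The full group C\*-algebra $C^*(F)$ has a separating sequence of finite-dimensional representations, by Choi's theorem [BO, §7.4]. Let $\pi_n$ be the direct sum of the first $n$ of them. For a free ultrafilter $\mathcal U$, the induced map $\pi:C^*(F)\to\prod_{\mathcal U}M_{k_n}$ into the norm ultraproduct is injective.

Compression to the constant unit vectors of $\ell^2Z_n$ defines a unital completely positive (ucp) map $B\to\prod_{\mathcal U}M_{k_n}$. It kills $J$, sends $v_g$ to $\pi(g)$, and sends $Dv_g$ into $\mathbb C\pi(g)$. So the identity of $C^*(F)$ factors through $B$ by ucp maps.

By Kirchberg's theorem [Ki], the WEP of $C^*(F)$ is equivalent to a positive answer to the Connes embedding problem, and the answer is negative [JNVWY]. Hence $B$ fails the WEP, and so does $A\rtimes_rG\cong\mathbb K\otimes B$. Lemmas 4.2 and 4.4 complete the proof. ∎

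## 5. Random permutations modulo bounded rank

We now construct graphs whose uniform Roe algebra is not nuclear but has the WEP. The key is Proposition 5.3. It says that two random permutations, together with *arbitrary* diagonal matrices, satisfy the norm bounds of the reduced crossed product modulo operators of bounded rank.

For $\sigma=(\sigma_1,\sigma_2)\in S_N^2$, let $X(\sigma)$ be the 4-regular multigraph on $\{1,\dots,N\}$ with edges $(x,\sigma_ix)$. We choose $\sigma$ uniformly. "With high probability" means with probability tending to $1$ as $N\to\infty$.

Suppose $X(\sigma)$ has no loops. For $\Sigma\in M_N(M_m)$, let $\Sigma_x$ be its diagonal block at the vertex $x$, and let $\Sigma_e$ be its compression to the two endpoints of the edge $e$. For positive definite $\Sigma$ put
$$\beta(\Sigma)=\sum_e\log\det\Sigma_e-3\sum_x\log\det\Sigma_x.$$
The difference $\log\det\Sigma-\beta(\Sigma)$ is unchanged under $\Sigma\mapsto b\Sigma b^*$ with $b$ invertible and block diagonal.

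### 5.1 An entropy inequality

The next lemma is inspired by the Gaussian entropy methods of Backhausz–Szegedy [BS] and Austin [Au].

**Lemma 5.1.** For $m\in\mathbb N$ and $0<\eta<1$ there is $\kappa>0$ such that the following holds with high probability. If $X(\sigma)$ has no loops, then every $\Sigma\in M_N(M_m)$ with
$$\Sigma\ge\eta,\qquad\Sigma_x=1\text{ for all }x,\qquad\sum_{x,y}\|\Sigma_{xy}\|^2\le\kappa N^2$$
satisfies $\log\det\Sigma-\beta(\Sigma)\le\eta N$.

*Proof.* For a contraction $C\in M_m$, let $\gamma_C$ be the centred complex Gaussian law with covariance $\hat C=\begin{pmatrix}1&C\\C^*&1\end{pmatrix}$. If $\|C\|\le1-\eta$, its density with respect to $\gamma_0$ is
$$L_C(w)=(\det\hat C)^{-1}\exp\langle(1-\hat C^{-1})w,w\rangle.$$
We have $1-\hat C^{-1}\le\frac{1-\eta}{2-\eta}<\frac12$, while $\hat C'\le2$ for every contraction $C'$. The Gaussian integral formula therefore shows that
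$$\mu(C,C')=\int L_C\,d\gamma_{C'}$$
is finite and continuous on $\{\|C\|\le1-\eta,\ \|C'\|\le1\}$. Also $\mu(C,0)=1$ and $\int\log L_C\,d\gamma_C=-\log\det\hat C$.

We make three choices, in this order.

- By compactness, choose a finite set $\mathcal C$ of matrices of norm at most $1-\eta$ such that every $C'$ with $\|C'\|\le1-\eta$ has some $C\in\mathcal C$ with
$$\int\log L_C\,d\gamma_{C'}\ge-\log\det\hat C'-\eta/4.\tag{5.1}$$
- Choose an integer $k$ with $k\eta/2\ge2\log(2|\mathcal C|)+3$.
- Choose $b>0$ with $\max_{C\in\mathcal C}\mu(C,C')^k\le\frac32+b\|C'\|^2$ for all contractions $C'$. Put $\kappa=1/(2b)$.

Let $\nu_0$ be standard Gaussian measure on the families $\xi=(\xi_x^l)$ of vectors in $\mathbb C^m$, where $x\le N$ and $l\le k$. Write $L_C(x,y)=\prod_lL_C(\xi_x^l,\xi_y^l)$. For a labelling $c:\{1,2\}\times\{1,\dots,N\}\to\mathcal C$, put
$$W_c(\sigma,\xi)=\prod_{i,x}\frac{L_{c(i,x)}(x,\sigma_ix)}{\sum_yL_{c(i,x)}(x,y)},\qquad w_c(\sigma)=\int W_c(\sigma,\xi)\,d\nu_0(\xi).$$
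Summing $W_c$ over all pairs of maps, bijective or not, gives $1$. Hence $\sum_\sigma w_c(\sigma)\le1$.

Suppose the conclusion fails for $\sigma$, with witness $\Sigma$. Since $\Sigma\ge\eta$, its off-diagonal blocks have norm at most $1-\eta$. Choose $c(i,x)$ by applying (5.1) to $C'=\Sigma_{x,\sigma_ix}$.

Let $\nu$ be the law of $k$ independent Gaussian vectors with covariance $\Sigma$. Then $\int\log(d\nu/d\nu_0)\,d\nu=-k\log\det\Sigma$, so Jensen's inequality gives
$$\log w_c(\sigma)\ge\int\log W_c\,d\nu+k\log\det\Sigma.$$
By (5.1), the numerators of $W_c$ contribute at least $-k\beta(\Sigma)-k\eta N/2$ to this integral. By concavity, the integrated logarithms of the denominators sum to at most
$$2N\log\Big(\frac1{2N}\sum_{i,x,y}\mu(c(i,x),\Sigma_{xy})^k\Big)\le2N\log(2N).$$
Thus $w_c(\sigma)\ge e^{k\eta N/2}(2N)^{-2N}$.

There are $|\mathcal C|^{2N}$ labellings. So the number of such $\sigma$ is at most
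$$(2N|\mathcal C|)^{2N}e^{-k\eta N/2}\le N^{2N}e^{-3N}\le e^{-N}(N!)^2.\qquad∎$$

### 5.2 Choosing the graphs

Each of the following standard properties holds with high probability.

**(P1)** Given $\eta>0$, for a suitable $\kappa'=\kappa'(\eta)>0$, every set of $t\le\kappa'N$ vertices spans at most $(1+\eta)t$ edges.

Indeed, the probability of failure at size $t$ is at most $\binom Nt4^t(t/N)^{(1+\eta)t}\le(4e(t/N)^\eta)^t$. These bounds sum to $o(1)$ if $4e(\kappa')^\eta<1/2$.

**(P2)** For a fixed small $c>0$, every connected subgraph with at most $3c\log N$ vertices has at most one cycle.

Indeed, there are $e^{O(t)}$ types of connected edge-labelled graphs with $t$ vertices and $t+1$ edges. Each occurs with probability at most $N^t/(N-t)^{t+1}=O(1/N)$.

**(P3)** The graph is connected and has diameter $O(\log N)$. This follows from the spectral gap [Fr].

The probability of having no loops tends to $e^{-2}$. So we can fix loopless graphs $X_n$ of sizes $N_n\to\infty$ that satisfy (P2) and (P3), and that satisfy (P1) and the conclusion of Lemma 5.1 for all $m\le n$ and $\eta\in\{1/2,\dots,1/n\}$.

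Write $N=N_n$ and $\ell=\lfloor c\log N\rfloor$; we may assume $\ell\ge2$. By (P2), distinct cycles of length at most $\ell$ are more than $\ell$ apart. Since $X_n$ is connected, there are at most $2N/\ell$ of them. In particular, for each fixed radius, all but $o(N)$ balls of that radius are trees.

Delete one edge from each of these short cycles, and call the result $X_n'$. A geodesic of $X_n$ contains $O(1)$ deleted edges, and each has a detour of length less than $\ell$. So $X_n'$ is connected, has girth greater than $\ell$ and diameter $O(\log N)$, and differs from $X_n$ in $o(N)$ edges.

### 5.3 Boundedly many negative eigenvalues

For a finite sum $a=\sum a_gu_g$, write $\sigma(a)=\sum a_g\sigma_g$.

**Lemma 5.2.** For $m,L\in\mathbb N$ there is $K$ such that the following holds for every $n$. If
$$a=\sum_{|g|\le1}a_gu_g\in M_m(\ell^\infty(X_n)\rtimes_rF),\qquad L^{-1}\le a\le L,$$
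then $H=\sigma(a)$ has at most $K$ eigenvalues in $(-\infty,-1/L]$, counted with multiplicity.

*Proof.* Suppose not. Take a sequence of counterexamples in which the number of such eigenvalues tends to infinity; then $N\to\infty$. The normalized spectral projections $\varrho$ satisfy
$$\operatorname{Tr}\varrho=1,\qquad\operatorname{Tr}\varrho^2\to0,\qquad\operatorname{Tr}(H\varrho)\le-1/L.$$
All constants below are uniform along this sequence. Note that $\|a_g\|\le L$ and $\|H\|\le5L$.

*Step 1: $H$ is positive on small sets.* Take $\kappa'$ from (P1) with $\eta=1/(4L^2)$. Let $\xi$ be a unit vector supported on at most $\kappa'N$ vertices. Give each edge $(x,y)$ within its support the weight $\|\xi_x\|\|\xi_y\|$. The total weight is at most $2$.

The edge sets with at most one cycle in each component are the independent sets of the bicircular matroid. By (P1), every edge set $E'$ within the support has rank at least $|E'|/(1+\eta)$. The greedy algorithm gives an independent set $P$ that contains a basis of every superlevel set of the weight. So the edges omitted from $P$ have total weight at most $2\eta$.

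Let $H_P$ be obtained from $H$ by keeping only the diagonal terms and the terms of the edges in $P$. The universal cover of a component of $P$ is a subtree of $F$, and the lift of $H_P$ to it is a compression of some $a^z$. The deck group is trivial or $\mathbb Z$. In the second case, test the lift on a lifted vector cut off to many consecutive fundamental domains. In both cases we get $H_P\ge1/L$. Hence
$$\langle H\xi,\xi\rangle\ge1/L-4L\eta=0.$$

*Step 2: bounding the diagonal.* The set $Y=\{x:\operatorname{Tr}\varrho_{xx}>C/N\}$ has at most $N/C$ points. Let $\chi_1$ and $\chi_2$ be the sine and cosine of $\frac\pi2\min(1,d(x,Y)/r)$. By Lemma 2.1, we can fix $r$, independently of $C$, so that
$$\|H-\chi_1H\chi_1-\chi_2H\chi_2\|\le1/(2L).$$
Now take $C=5^r/\kappa'$. Then $\chi_2$ is supported on at most $\kappa'N$ vertices, so $\chi_2H\chi_2\ge0$ by Step 1. The positive matrix $R=N\chi_1\varrho\chi_1$ therefore satisfies
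$$\operatorname{Tr}(HR)\le-\frac N{2L},\qquad\|R_{xy}\|\le C,\qquad\operatorname{Tr}R^2=o(N^2).\tag{5.2}$$

*Step 3: two identities on the tree.* Let $b$ be an element of $M_m(\ell^\infty(X_n)\rtimes_rF)$. The compression of $b^z$ to a vertex or an edge of the tree depends only on the image of that vertex or edge in $X_n$. Denote these compressions by $b_x$ and $b_e$. This defines $\beta(b)$ for positive invertible $b$, and a trace $\tau(b)=\sum_x\operatorname{Tr}b_x$.

Put $q=a^{-1}$, and fix a vertex $v$ of the tree. For each neighbour $w$, let $a_{[w]}$ be the compression of $a$ to the component of $F\setminus\{v\}$ containing $w$, and put
$$S_w=a(v,w)\,a_{[w]}^{-1}(w,w)\,a(w,v).$$
Taking Schur complements gives $q_v^{-1}=a(v,v)-\sum_wS_w$. Likewise, for $e=\{v,w\}$, the off-diagonal blocks of $q_e^{-1}$ are those of $a$, and its $(v,v)$ block is $a(v,v)-\sum_{w'\ne w}S_{w'}$. Therefore
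$$\sum_{e\ni v}q_e^{-1}(v,v)-3q_v^{-1}=a(v,v).$$
It follows that the derivative of $\beta$ at $q$ in the direction $b$ is
$$\sum_e\operatorname{Tr}(q_e^{-1}b_e)-3\sum_x\operatorname{Tr}(q_x^{-1}b_x)=\begin{cases}\tau(ab),&b\text{ in the crossed product},\\ \operatorname{Tr}(Hb),&b\in M_N(M_m).\end{cases}\tag{5.3}$$
Apply the first case along the path $q_t=(1-t+ta)^{-1}$. The functions $\beta(q_t)$ and $\tau(\log q_t)$ have the same derivative and vanish at $t=0$. Hence
$$\beta(q)=\tau(\log q).\tag{5.4}$$

*Step 4: contradiction.* Let $\psi(s)=1/\min(L,\max(s,1/L))$ and $Q=\psi(H)$. Then $1/L\le Q\le L$ and $q=\psi(a)$. For a polynomial $p$, the vertex and edge blocks of $p(H)$ and $p(a)$ agree wherever a ball of suitable fixed radius is a tree. Approximating $\psi$ and $\log\psi$ uniformly by polynomials, and using (5.4), we get
$$\sum_e\|Q_e-q_e\|=o(N),\qquad\log\det Q=\beta(q)+o(N).$$

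For $0<t\le1$ put $\Sigma=Q+tR$. Then $\log\det\Sigma\ge\log\det Q$. The vertex and edge blocks of $\Sigma$ and $q$ are uniformly bounded and at least $1/L$. So Taylor's formula and (5.3) give
$$\beta(\Sigma)=\beta(q)+t\operatorname{Tr}(HR)+O(t^2N)+o(N).$$
Fix $t$ small. By (5.2), we eventually have
$$\log\det\Sigma-\beta(\Sigma)\ge\frac{tN}{4L}.$$
Normalize the diagonal blocks of $\Sigma$ to be $1$. The left side is unchanged. The normalized matrix is at least $1/(L(L+C))$, and its squared Hilbert–Schmidt norm is $o(N^2)$. This contradicts Lemma 5.1 for a sufficiently small fixed $\eta$. ∎

### 5.4 The uniform Roe algebra

Let $(X_{n(i)})_i$ be any countable family of our graphs, with repetitions allowed. Put
$$\mathcal M=\prod_iB(\ell^2X_{n(i)}),\qquad D=\ell^\infty\Big(\bigsqcup_iX_{n(i)}\Big).$$
Let $\mathcal J\subset\mathcal M$ be the closure of the families of uniformly bounded rank. This is the ideal generated by a family of rank-one projections. It is therefore Morita equivalent to a commutative algebra, and so it is type I.

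**Proposition 5.3.** The map $a\mapsto\sigma(a)+\mathcal J$ extends to a \*-homomorphism $D\rtimes_rF\to\mathcal M/\mathcal J$.

*Proof.* We use Pisier's linearization argument [Pi]. Let $\mathcal S=\sum_{|g|\le1}Du_g$. If $a\in M_m(\mathcal S)$ is positive and invertible, Lemma 5.2 applies to all its components for every large $L$. Hence the negative part of $\sigma(a)$ lies in $M_m(\mathcal J)$. So the map is ucp on $\mathcal S$.

Represent $\mathcal M/\mathcal J$ faithfully and extend the map by Arveson's theorem. The unitaries of $D$ and the two generators of $F$ are sent to unitaries, so they lie in the multiplicative domain. The extension is therefore the required \*-homomorphism. ∎

Let $\mathcal R\subset\mathcal M$ be the uniform Roe algebra of the family $(X'_{n(i)})_i$. It is the closure of the families of uniformly bounded propagation for the graph metrics $d'$ of the $X'_{n(i)}$.

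**Proposition 5.4.** The algebra $\mathcal R$ has the WEP. If $(n(i))_i$ is unbounded, then $\mathcal R$ is not nuclear.

*Proof.* Define $\Phi_j:\mathcal M\to\mathcal R$ on each component by $\Phi_j(T)_{xy}=\phi_j(d'(x,y))T_{xy}$. Then $\Phi_j(T)\to T$ whenever $T$ has finite propagation.

Consider a component $X_n'$ of girth greater than $2m_j$. Two of its points at distance at most $m_j$ are joined by a unique non-backtracking path of length at most $m_j$. Using the labels of these paths, write this component of $\Phi_j(T)$ as $\sigma(a)$.

The preimage of $X_n'$ under the covering $g\mapsto gz$ is a forest in $F$. The operator $a^z$ is the direct sum, over the trees of this forest, of the kernels $\phi_j(|gh^{-1}|)T_{gz,hz}$. Each such tree covers $X_n'$, so the covering is injective on its subsets of diameter at most $m_j$. Lemma 2.2 gives $\|a\|\le(1+1/j)\|T\|$.

The remaining components have bounded size, so they contribute an element of $\mathcal J$. By Proposition 5.3,
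$$\|\Phi_j(T)+\mathcal J\|\le(1+1/j)\|T\|.$$
Put $\mathcal J_0=\mathcal R\cap\mathcal J$. A cluster point of these maps is a contraction $\mathcal M\to(\mathcal R/\mathcal J_0)^{**}$ that extends the quotient map.

The algebra $\mathcal J_0$ is type I, so $\mathcal J_0^{**}$ is injective. Hence the canonical map $\mathcal R\to\mathcal J_0^{**}$ also extends contractively to $\mathcal M$. The direct sum of the two extensions is a weak expectation $\mathcal M\to\mathcal R^{**}$.

For the last assertion, pass to a tracial ultraproduct along which $n(i)\to\infty$. Only $o(N)$ edges were deleted, so the image of $\mathcal R$ contains all the $\sigma_g$. These have trace zero for $g\ne e$. The finite von Neumann algebra generated by the image therefore contains the free group factor, and $\mathcal R$ is not nuclear. ∎

## 6. Proof of Theorem C

### 6.1 The group

Subdivide every edge of $X_n'$ into 12 edges, and call the result $\Theta_n$. These graphs have bounded degree, girths $g_n\to\infty$ and diameters $O(g_n)$. Pass to a subsequence with large, rapidly increasing girths.

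Osajda's theorem [Os, Theorem 2.7] gives a reduced labelling by a finite set $S$ with the following property. A word read along two different non-backtracking paths, in $\Theta_n$ and $\Theta_{n'}$, has length less than $\min(g_n,g_{n'})/100$. This property passes to subsequences. We choose a further subsequence below and renumber it.

Let $\Gamma$ be generated by $S$, with the labels of the cycles of all the $\Theta_n$ as relators. Define $\Gamma_k$ in the same way using only $\Theta_1,\dots,\Theta_k$. All relators have even length, so the Cayley graph of $\Gamma$ is bipartite.

We use three standard facts of graphical small cancellation theory; see [Gr] and [GS, §2].

- **(S1)** Label-preserving maps of $\Theta_n$ into the Cayley graph are isometric embeddings. Call their images *cells*. A geodesic segment lying in distinct cells, of girths $g$ and $g'$, has length less than $\min(g,g')/100$.
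- **(S2)** The group $\Gamma_k$ is hyperbolic. By Dehn's algorithm, a word of length at most $g_{k+1}/2$ that is trivial in $\Gamma$ is trivial in $\Gamma_k$.
- **(S3)** (Strebel's classification.) A simple geodesic bigon bounds a single face or a ladder of faces. The boundary of each face is a simple cycle in a cell. It consists of a segment of each geodesic and at most two rungs. Each rung is shorter than $1/100$ of the girth of either adjacent cell.

Having chosen $\Theta_1,\dots,\Theta_k$, define positive integers as follows.

- $D$ is the largest diameter of $\Theta_1,\dots,\Theta_k$.
- $\delta$ is such that geodesic triangles in $\Gamma_k$ are $\delta$-slim.
- $M=2(2|S|+1)^{4\delta}+2$, and $r\ge2k\sqrt{2M}$.
- $T_0>r(2D+1)+2\delta+2r$, and $T=3T_0$.
- With $\theta(a)=2(a+D)+1$, put $T_1=\theta^{\circ2r}(T)$ and $T_2=\theta^{\circ2r}(T_1)$.

Choose $\Theta_{k+1}$ with girth at least $1000(T_2+D)$. This completes the definition of $\Gamma$.

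If $\Gamma$ were exact, it would have property A. Its cells would then have property A uniformly, and their uniform Roe algebra would be nuclear [BO, Chapter 5]. This contradicts Proposition 5.4, so $\Gamma$ is not exact.

### 6.2 A cover by neighbourhoods of cells

Fix $k$ and the associated constants. Call a cell *small* if it is a copy of one of $\Theta_1,\dots,\Theta_k$, and *large* otherwise. Write $h(\Theta)$ for one third of the girth of $\Theta$. For large cells, $h(\Theta)\ge333(T_2+D)$.

A *descending geodesic from $x$* is a geodesic $\gamma$ from $\gamma(0)=x$ to the identity.

**Lemma 6.1.** Let $\gamma,\gamma'$ be descending geodesics from the same vertex, with $\gamma(t)\ne\gamma'(t)$. Then some cell $\Theta$ contains segments $\gamma[p,q]$ and $\gamma'[p',q']$, both of length at least $h(\Theta)$, with $p\le t\le q$ and $p'\le2t$. In particular, $d(\gamma(t),\gamma'(t))\le2\operatorname{diam}\Theta$.

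*Proof.* Apply (S3) to the simple bigon containing time $t$. The two geodesic sides of a face differ in length by at most the sum of the lengths of its rungs. So each side has length at least $0.48$ times the girth of its cell.

Take a face whose side $\gamma[p,q]$ contains time $t$. If it is the first face, then $p'=p$. Otherwise $|p-p'|$ is at most the length of its initial rung. That rung is shorter than the preceding side along $\gamma$, so $p'\le2p$.

Finally, $|t-p'|\le d(\gamma(t),\gamma'(p'))\le\operatorname{diam}\Theta$, which gives the last assertion. ∎

For a large cell $\Theta$ and an integer $0\le a\le T_2$, let $V_\Theta(a)$ be the set of vertices that have a descending geodesic $\gamma$ with
$$\gamma[a,h(\Theta)-a]\subset\Theta.$$
These sets increase with $a$.

**Lemma 6.2.** The sets $V_\Theta(T_2)$ are pairwise disjoint. If $\theta(a)\le T_2$, then every neighbour of a point of $V_\Theta(a)$ lies in $V_\Theta(\theta(a))$.

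*Proof.* Let $\gamma$ witness $x\in V_\Theta(a)$, let $\gamma'$ be any descending geodesic from $x$, and write $h=h(\Theta)$. We claim that
$$a+D\le t\le h/4\ \text{ and }\ \gamma(t)\ne\gamma'(t)\quad\Longrightarrow\quad\gamma'[2t,h]\subset\Theta.\tag{6.1}$$
Take the cell $\Theta'$ and the interval $[p,q]$ given by Lemma 6.1. If $\Theta'$ is small, then $q-p\le D$, so $[p,q]\subset[a,h-a]$. If it is large, the intersection of these two intervals has length at least $\min(h(\Theta')-a,\,h-a-t)$. In both cases $\Theta$ and $\Theta'$ share a segment of length at least $\frac12\min(h,h(\Theta'))$. By (S1) they are equal, and (6.1) follows.

*Disjointness.* Take $a=T_2$. Suppose $\gamma'$ witnesses $x\in V_{\Theta''}(a)$, where by symmetry $h\le h(\Theta'')$. If $\gamma$ and $\gamma'$ agree on $[a+D,h/4]$, that segment lies in both cells. Otherwise (6.1) shows that $\gamma'[h/2,h-a]$ lies in both. By (S1), $\Theta''=\Theta$.

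*Neighbours.* Let $y$ be adjacent to $x$. By bipartiteness, $|y|=|x|\pm1$. If $|y|=|x|+1$, prepend the edge from $y$ to $\gamma$. Otherwise choose $\gamma'$ through $y$, and put $t=a+D$. If $\gamma'(t)=\gamma(t)$, let $\gamma'$ continue along $\gamma$ after time $t$. If not, apply (6.1). Either way $\gamma'[2t,h-a]\subset\Theta$. Dropping the first edge shows that $y\in V_\Theta(\theta(a))$. ∎

Away from these sets we adapt Roe's cover of a hyperbolic group [Ro]. Choose a descending geodesic $\gamma_y$ from each $y$. If $|y|\le2T$, put $p_0(y)=e$. Otherwise let $p_0(y)=\gamma_y(t)$, where $T_0\le t<2T_0$ and $T_0$ divides $|y|-t$. Define
$$p(y)=\begin{cases}\Theta&\text{if }y\in V_\Theta(T_1)\text{ for a large cell }\Theta,\\p_0(y)&\text{otherwise.}\end{cases}$$

**Lemma 6.3.** The map $p$ takes at most $M$ values on each ball $B(x,r)$.

*Proof.* If the ball meets some $V_\Theta(T)$, it lies in $V_\Theta(T_1)$ by Lemma 6.2, and $p$ is constant on it. Assume that it meets no $V_\Theta(T)$.

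The ball meets at most one $V_\Theta(T_1)$, because it then lies in $V_\Theta(T_2)$. So it suffices to show that $p_0$ takes at most $M-2$ values on the points $y$ of the ball with $|y|>2T$. If there is such a point, every point of the ball has length greater than $T+1$.

Two descending geodesics from a point of the ball are $2D$-close at time $T$. Otherwise Lemma 6.1 would give a large cell $\Theta$ with that point in $V_\Theta(T)$. Hence descending geodesics from adjacent points of the ball are $(2D+1)$-close at time $T$. Consequently
$$d(\gamma_x(T),\gamma_y(T))\le r(2D+1).$$

Consider a geodesic quadrilateral with opposite sides $\gamma_x[0,T]$ and $\gamma_y[0,T]$. Its perimeter is at most $3T$. By (S2) it lifts to a geodesic quadrilateral in $\Gamma_k$, so it is $2\delta$-slim.

By the choice of $T_0$, the point $p_0(y)$ is more than $2\delta$ from the two short sides. So it is within $2\delta$ of $\gamma_x$, and hence within $4\delta$ of the vertex of $\gamma_x$ with the same word length. That word length takes at most two values, because $2r<T_0$. This leaves at most $2(2|S|+1)^{4\delta}=M-2$ possibilities. ∎

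### 6.3 The weak expectation

We use a gluing argument in the style of Dadarlat and Guentner [DG]. For each value $i$ of $p$, put
$$\psi_i(x)=\max\big(0,\,1-d(x,p^{-1}(i))/r\big),\qquad\eta_i(x)=\psi_i(x)/\|\psi(x)\|_2.$$
We have $\|\psi(x)\|_2\ge1$. By Lemma 6.3, adjacent $x,y$ satisfy
$$\|\eta(x)-\eta(y)\|_2\le2\sqrt{2M}/r\le1/k.$$

Every vertex lies in a cell. So the support $U_i$ of $\eta_i$ lies within distance $T_1+2T+r$ of a cell. Send each point of $U_i$ to a nearest vertex of the unsubdivided graph $X'_{n(i)}$ in that cell. These maps have uniformly bounded fibres, and they are quasi-isometric embeddings with uniform constants.

The uniform Roe algebra $\mathcal R_k$ of the family $(U_i)_i$ is therefore a corner of a matrix algebra over an algebra $\mathcal R$ as in Proposition 5.4. So $\mathcal R_k$ has the WEP.

Consider the ucp maps
$$C_u^*(\Gamma)\to\mathcal R_k,\quad b\mapsto(1_{U_i}b1_{U_i})_i,\qquad\qquad\mathcal R_k\to C_u^*(\Gamma),\quad(b_i)_i\mapsto\sum_i\eta_ib_i\eta_i.$$
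By Lemma 2.1, their compositions tend to the identity in point-norm as $k\to\infty$. Hence $C_u^*(\Gamma)\cong\ell^\infty(\Gamma)\rtimes_r\Gamma$ has the WEP.

Finally, realize this algebra as $B=C^*(\ell^\infty(\Gamma),\lambda(\Gamma))\subset B(\ell^2\Gamma)$. Let $\Phi:B(\ell^2\Gamma)\to B^{**}$ be a weak expectation, and let $E$ be the diagonal expectation. The map $(E|_B)^{**}\Phi$ is a contractive $\ell^\infty(\Gamma)$-bimodule map into the commutative algebra $\ell^\infty(\Gamma)^{**}$. So it takes the same value on $b$ and on $\sum_iP_ibP_i$, for any finite partition of $1$ into diagonal projections $P_i$.

If $b$ has zero diagonal, the paving theorem of Marcus, Spielman and Srivastava [MSS] makes $\|\sum_iP_ibP_i\|$ arbitrarily small. Thus $(E|_B)^{**}\Phi=E$. For the point mass $\delta_g\in A(\Gamma)$ it follows that
$$\Phi(b)\cdot\delta_g=(E|_B)^{**}\big(\Phi(b\lambda_g^*)\big)\lambda_g=E(b\lambda_g^*)\lambda_g=\Phi(b\cdot\delta_g).$$
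The point masses span a dense subspace of $A(\Gamma)$. So $\Phi$ is a module map, and $B$ has the $A(\Gamma)$-WEP. ∎

## References

- [AD] C. Anantharaman-Delaroche, *Amenability and exactness for dynamical systems and their C\*-algebras*, Trans. Amer. Math. Soc. 354 (2002).
- [Au] T. Austin, *Annealed almost periodic entropy*, arXiv:2507.08909.
- [BC] A. Bearden and J. Crann, *A weak expectation property for operator modules, injectivity and amenable actions*, arXiv:2009.05690.
- [BEW1] A. Buss, S. Echterhoff and R. Willett, *Injectivity, crossed products, and amenable group actions*, arXiv:1904.06771.
- [BEW2] A. Buss, S. Echterhoff and R. Willett, *Amenability and weak containment for actions of locally compact groups on C\*-algebras*, arXiv:2003.03469.
- [BO] N. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.
- [BS] Á. Backhausz and B. Szegedy, *On the almost eigenvectors of random regular graphs*, Ann. Probab. 47 (2019).
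- [CM] B. Collins and C. Male, *The strong asymptotic freeness of Haar and deterministic matrices*, Ann. Sci. Éc. Norm. Supér. 47 (2014).
- [DG] M. Dadarlat and E. Guentner, *Uniform embeddability of relatively hyperbolic groups*, J. Reine Angew. Math. 612 (2007).
- [DL] S. Deprez and K. Li, *Property A and uniform embedding for locally compact groups*, J. Noncommut. Geom. 9 (2015).
- [DT] J. Deng and G. Tian, *Property A and the identification of the maximal and reduced uniform Roe algebras*, arXiv:2611.20074.
- [El] G. Elek, *Uniform local amenability implies Property A*, Proc. Amer. Math. Soc. 149 (2021).
- [FLZ] B. Fu, K. Li and J. Zhang, *Quasi-locality and weak containment for Roe algebras*, arXiv:2611.21255.
- [Fr] J. Friedman, *A proof of Alon's second eigenvalue conjecture and related problems*, Mem. Amer. Math. Soc. 195 (2008).
- [Gr] D. Gruber, *Groups with graphical C(6) and C(7) small cancellation presentations*, Trans. Amer. Math. Soc. 367 (2015).
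- [GS] D. Gruber and A. Sisto, *Infinitely presented graphical small cancellation groups are acylindrically hyperbolic*, arXiv:1408.4488.
- [HT] U. Haagerup and S. Thorbjørnsen, *A new application of random matrices: Ext$(C^*_{\rm red}(F_2))$ is not a group*, Ann. of Math. 162 (2005).
- [JNVWY] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, *MIP\* = RE*, arXiv:2001.04383.
- [Ki] E. Kirchberg, *On non-semisplit extensions, tensor products and exactness of group C\*-algebras*, Invent. Math. 112 (1993).
- [MSS] A. Marcus, D. Spielman and N. Srivastava, *Interlacing families II: mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015).
- [Os] D. Osajda, *Small cancellation labellings of some infinite graphs and applications*, Acta Math. 225 (2020).
- [Pi] G. Pisier, *A simple proof of a theorem of Kirchberg and related results on C\*-norms*, J. Operator Theory 35 (1996).
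- [Ro] J. Roe, *Hyperbolic groups have finite asymptotic dimension*, Proc. Amer. Math. Soc. 133 (2005).
- [Sa] H. Sako, *Finite-dimensional approximation properties for uniform Roe algebras*, J. London Math. Soc. 102 (2020).
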